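\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=15cm,textheight=22cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\err}{\mathrm{err}}
\DeclareMathOperator{\dv}{div}

\title[Nodal sets for subhomogeneous $p$-Laplace equations]{The nodal set of solutions to subhomogeneous $p$-Laplace equations: unique continuation, and a Harnack inequality without sign conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

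\begin{abstract}
We study sign-changing solutions of
\[
-\Delta_p u=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1},\qquad \lambda_\pm>0,\quad 1\le q<p,
\]
in a domain of $\R^N$. Under an explicit condition on $(N,p,q)$, satisfied for instance whenever $N\le4$ and $q<2\le p$, we prove: (a) strong unique continuation, with the optimal bound $p/(p-q)$ on the vanishing order; (b) a Harnack inequality for the energy, with no assumption on the sign of $u$; (c) that the nodal set has Hausdorff dimension less than $N$, and the critical set has measure zero. No symmetry is assumed, and the gradient is allowed to vanish. For arbitrary $N$, $p$ and $q<p$, we show that weak unique continuation, strong unique continuation and unique continuation from sets of positive measure are equivalent.

For $p\ne2$ no frequency or Weiss monotonicity formula is available. The proofs rest instead on the positivity of the averaged stress tensor, and on a Carleman-type estimate for $\Delta_p$ with a power weight of limited strength.
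\end{abstract}

\maketitle

\section{Introduction}

This paper is about the zero set of solutions to
\begin{equation}\label{eq}
-\Delta_p u=f(u):=\lambda_+(u^+)^{q-1}-\lambda_-(u^-)^{q-1}\quad\text{in }\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a connected open set, $N\ge2$, $\Delta_pu=\dv(|\nabla u|^{p-2}\nabla u)$, $\lambda_\pm>0$ and $1\le q<p<\infty$. For $q=1$ the right hand side means $\lambda_+\chi_{\{u>0\}}-\lambda_-\chi_{\{u<0\}}$, and \eqref{eq} is the unstable two-phase membrane problem. The equation combines two obstructions to unique continuation: $f(u)$ is not controlled by $|u|^{p-1}$ near the zeros of $u$, and the operator degenerates at critical points.

For $p=2$ only the first obstruction is present. The classical theory of nodal sets \cite{CF,GL} does not apply, and if the sign of $f$ is reversed solutions do vanish on open sets. With the sign in \eqref{eq}, Parini and Weth \cite{PW} proved unique continuation for least energy nodal solutions of the Neumann problem. Soave and Weth \cite{SW} excluded open zero sets for all solutions, and R\"uland \cite{Ru} obtained strong unique continuation for $1<q<2$. Soave and Terracini \cite{ST} then proved strong unique continuation for $1\le q<2$, discovered that no zero has order larger than $2/(2-q)$, and showed that the singular part of the nodal set has dimension at most $N-2$. See \cite{STo} for phases with different exponents. The arguments of \cite{SW,Ru,ST,STo} use Almgren's frequency, Weiss-type monotonicity formulae or linear Carleman estimates, and all of these depend on the linearity of the operator.

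The second obstruction is a long-standing one. In the plane, unique continuation for $p$-harmonic functions follows from the theory of quasiregular maps \cite{Al1,BI,Man}; see \cite{GK,Zh} for further planar results. For $N\ge3$ it is an open problem \cite{Al2,GM}, and it fails for some operators with the same structure conditions \cite{Mar}. The most recent results, due to Mercuri \cite{Me1,Me2}, concern right hand sides bounded by $C(|u|^{p-1}+|\nabla u|^{p-1})$ in the plane, and axially symmetric solutions in higher dimension. That bound excludes \eqref{eq}. We have not found in the literature a unique continuation theorem for a $p$-Laplace equation with $p\neq2$ and $N\ge3$ which applies to all sign-changing solutions.

We prove such a theorem for \eqref{eq}, by using the first obstruction to overcome the second. The nonlinearity prevents $u$ from decaying faster than a fixed power, so the degenerate operator has to be controlled only up to a finite order of vanishing. In an explicit range of exponents we obtain:
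\begin{itemize}
\item the strong unique continuation principle;
\item the optimal upper bound for the vanishing order;
\item a Harnack inequality for sign-changing solutions;
\item a bound on the Hausdorff dimension of the nodal set.
\end{itemize}

\subsection{Statement of the main results}

A \emph{solution} is a weak solution $u\in W^{1,p}_{\rm loc}(\Omega)$ of \eqref{eq}; it is of class $C^{1,\alpha}_{\rm loc}$. We write $Z(u)=\{u=0\}$ for the nodal set, and call its interior $D(u)$ the \emph{dead core}. We put
\[
\gamma:=\frac p{p-q},\qquad m:=q\gamma=p(\gamma-1)=\frac{pq}{p-q}.
\]

\begin{definition}
The \emph{vanishing order} $\cV(u,x_0)$ is the supremum of the numbers $\beta\ge0$ such that $r^{-N}\int_{B_r(x_0)}|u|^p=O(r^{p\beta})$ as $r\to0^+$.
\end{definition}

Our condition on the exponents is
\begin{equation}\tag{H}\label{H}
N+\frac{pq}{p-q}<\frac{p^2(1+\sqrt p)}{(p-2)^2},
\end{equation}
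the right hand side being $+\infty$ for $p=2$.

\begin{theorem}[Strong unique continuation]\label{thm:sucp}
Assume \eqref{H}, and let $u\not\equiv0$ be a solution. Then
\[
\cV(u,x_0)\le\frac p{p-q}\qquad\text{for every }x_0\in\Omega.
\]
In particular, $u$ vanishes neither on an open set nor to infinite order at a point.
\end{theorem}

\begin{remark}\label{rem:range}
Condition \eqref{H} holds in the following cases.
\begin{itemize}
\item[(i)] $N\le4$ and $1\le q<2\le p$. Indeed, for $p>2$ we have $N+m<4+\frac{2p}{p-2}$, and with $t=\sqrt p$
\[
\frac{p^2(1+\sqrt p)}{(p-2)^2}-4-\frac{2p}{p-2}=\frac{(t-1)(t^2-2t-4)^2}{(p-2)^2}\ge0.
\]
\item[(ii)] $N\le4$, $q=1$ and $p\ge4/3$. For $p<2$ the left side of \eqref{H} is at most $8$, and the right side exceeds $8$.
\item[(iii)] $N$ is arbitrary, $1\le q<2$, and either $p\ge(N+2)^2$ or $p$ is close to $2$ in terms of $N$ and $q$.
\end{itemize}
Thus, up to dimension four, every nonlinearity with $\lambda_\pm>0$ considered in \cite{ST} is admissible for every $p\ge2$. Larger values of $q$ are allowed too: for $N=p=3$ one can take $1\le q\le2.6$.
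\end{remark}

The exclusion of dead cores is quantitative. Let $F(s)=\frac1q\big(\lambda_+(s^+)^q+\lambda_-(s^-)^q\big)$, and
\[
e(u):=|\nabla u|^p+F(u),\qquad E(x_0,r):=\int_{B_r(x_0)}e(u),\qquad \cE(x_0,r):=\frac{E(x_0,r)}{r^{N+m}}.
\]

\begin{theorem}[Harnack inequality]\label{thm:harnack}
Assume \eqref{H}. There exist $C,L>0$, depending only on $N,p,q,\lambda_\pm$, such that for every solution $u$ and every ball $B_r(x_0)\Subset\Omega$
\[
E(x_0,r/2)\le C\,\big(1+\cE(x_0,r)\big)^L\,E(x_0,r/4).
\]
\end{theorem}

For solutions of bounded energy, smallness therefore propagates with Lipschitz stability. This has no analogue for harmonic functions, as normalized homogeneous polynomials of large degree show.

\begin{theorem}[Hausdorff dimension of the nodal set]\label{thm:dim}
Assume \eqref{H}. There exists $\delta>0$, depending only on $N,p,q,\lambda_\pm$, such that for every solution $u\not\equiv0$ the set $Z(u)$ has Hausdorff dimension at most $N-\delta$. Moreover, $\{\nabla u=0\}$ has Lebesgue measure zero.
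\end{theorem}

The next result requires no restriction on the exponents or on the dimension.

\begin{theorem}[Non-degeneracy outside the dead core]\label{thm:all}
Let $N\ge2$ and $1\le q<p$, and let $u$ be a solution. There is $\kappa=\kappa(N,p,q)>0$ such that
\[
\limsup_{r\to0^+}\frac{|\log r|^\kappa}{r^\gamma}\Big(\frac1{r^N}\int_{B_r(x_0)}|u|^p\Big)^{1/p}>0\qquad\text{for every }x_0\in\Omega\setminus D(u).
\]
In particular $\cV(u,x_0)\le\gamma$ at these points. Moreover, $Z(u)\setminus D(u)$ has Lebesgue measure zero.
\end{theorem}

So a solution without a dead core has neither zeros of infinite order nor a zero set of positive measure. Finally, the bound on the order is attained.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $N\ge2$, $1\le q<p$ and $\lambda_+=\lambda_-$. For every large integer $k$ there is a solution $u_k$ in $B_1$ whose nodal set consists of $k$ hyperplanes through the origin, and $\cV(u_k,0)=p/(p-q)$.
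\end{theorem}

\begin{remark}
We do not know whether \eqref{H} can be removed from Theorem \ref{thm:sucp}. When $\cE(x_0,r)$ is large, the normalized rescalings of $u$ are almost $p$-harmonic, and $\gamma\to\infty$ as $q\to p$. The full range therefore seems to require progress on unique continuation for $p$-harmonic functions, which we do not settle. Nor do we obtain the finer results known for $p=2$, namely the existence of homogeneous blow-ups and the bound $N-2$ for the singular set. The uniqueness of blow-ups, left open in \cite{ST}, is not addressed.
\end{remark}

\paragraph{\textbf{Structure of the paper.}} The main tools are the Rellich--Pohozaev identity and the energy identity, recalled in Section \ref{sec:pre}; for $p=2$ they are also the starting point of \cite{GL,SW,ST}. The first says that the stress tensor
\[
|\nabla u|^{p-2}\nabla u\otimes\nabla u+\Big(F(u)-\frac1p|\nabla u|^p\Big)\mathrm{Id}
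\]
is divergence free. The second says that, when the energy is small, $|\nabla u|^p$ equals $qF(u)$ on average. Since $q<p$, the averaged tensor is then positive definite. Divergence-free positive tensors are known to be rigid, see \cite{Bau,Se}, and in Section \ref{sec:small} we turn this observation into a doubling inequality for solutions of small energy. The iteration used there is De Giorgi's, in the spirit of the local energy method for dead cores \cite{DV}.

Section \ref{sec:carl} contains the Carleman-type estimate, which is the origin of \eqref{H}. It shows that the energy falls below the threshold of Section \ref{sec:small} just outside any ball on which $u$ is very small. In Section \ref{sec:sucp} we alternate the two estimates to prove Theorem \ref{thm:harnack}, and then bound the vanishing order. Section \ref{sec:nodal} deals with the size of the nodal set, and Section \ref{sec:sharp} with Theorem \ref{thm:sharp}.

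\section{Preliminaries}\label{sec:pre}

Unless otherwise stated, constants $C,c>0$ depend only on $N,p,q,\lambda_\pm$. All the balls we consider have closure in $\Omega$, and the center is omitted when it is the origin. We write $G=|\nabla u|$ and $F=F(u)$. Expressions such as $G^{p-2}\nabla u$ are set equal to zero where $G=0$.

\subsection{Scaling and basic estimates}

If $u$ is a solution, so is $r^{-\gamma}u(x_0+r\,\cdot)$, and the energy of this function in $B_1$ is $\cE(x_0,r)$. Note that $sf(s)=qF(s)$ and $c|s|^q\le F(s)\le C|s|^q$.

\begin{lemma}\label{lem:interp}
There is $\theta=\theta(N,p,q)>0$ with the following property. If $t\in[1/4,1]$, then
\begin{equation}\label{Lp}
\|u\|_{L^p(B_t)}\le C\big(E(t)^{1/p}+E(t)^{1/q}\big),
\end{equation}
and if $E(t)\le1$, then
\begin{equation}\label{super}
\int_{B_t}|u|\,G^{p-1}\le CE(t)^{1+\theta}.
\end{equation}
\end{lemma}

\begin{proof}
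Fix a Sobolev exponent $\bar p\in(p,\infty)$. Then $\|u\|_{\bar p}\le C(\|\nabla u\|_p+\|u\|_q)$, which gives \eqref{Lp}. If $E(t)\le1$, we get $\|u\|_{\bar p}\le CE(t)^{1/p}$. For a suitable $\sigma\in(0,1)$,
\[
\|u\|_p\le\|u\|_q^\sigma\|u\|_{\bar p}^{1-\sigma}\le CE(t)^{\frac1p+\frac\sigma m},
\]
because $\frac1q-\frac1p=\frac1m$. H\"older's inequality gives \eqref{super} with $\theta=\sigma/m$.
\end{proof}

By \cite{Ser}, and by \cite{DiB,Tol}, solutions are of class $C^{1,\alpha}_{\rm loc}$ and satisfy
\[
\sup_{B_{1/2}}|u|\le C\big(1+\|u\|_{L^p(B_1)}\big),\qquad
\sup_{B_{1/4}}G\le C\Big(\|\nabla u\|_{L^p(B_{1/2})}+\|f(u)\|_{L^\infty(B_{1/2})}^{1/(p-1)}\Big).
\]
By \eqref{Lp}, and since $\frac{q-1}q\le\frac{p-1}p$, it follows that
\begin{equation}\label{lip}
\sup_{B_{1/4}}G\le C\big(1+E(1)\big)^{1/p}.
\end{equation}

\subsection{Integral identities}

\begin{lemma}
For every Lipschitz function $\eta$ and Lipschitz vector field $X$ with compact support in $\Omega$,
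\begin{gather}
\int(G^p-qF)\,\eta=-\int u\,G^{p-2}\nabla u\cdot\nabla\eta,\label{En}\\
\int G^{p-2}(DX\,\nabla u)\cdot\nabla u=\int\Big(\frac{G^p}p-F\Big)\dv X.\label{Po}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{En}, test the equation with $u\eta$. For \eqref{Po} we may assume that $X$ is smooth and supported in an open set $U\Subset\Omega$. Put $g=f(u)\in L^\infty(U)$. By convexity, $u$ minimizes $v\mapsto\int_U(\frac1p|\nabla v|^p-gv)$ among functions with its boundary values. We differentiate this functional at $t=0$ along $v=u\circ(\mathrm{id}+tX)$. After a change of variables, the first term contributes
\[
\int G^{p-2}(DX\,\nabla u)\cdot\nabla u-\frac1p\int G^p\dv X.
\]
The second contributes $-\int g\,\nabla u\cdot X=\int F\dv X$, since $g\nabla u=\nabla F(u)$ a.e.
\end{proof}

Taking for $\eta$ the $p$-th power of a cut-off function and using Young's inequality, we obtain the Caccioppoli estimate
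\begin{equation}\label{cacc}
E(1/2)\le C\int_{B_1}\big(|u|^p+|u|^q\big).
\end{equation}
The same estimate holds for concentric cubes. In the next lemma $r=|x|$, $u_r$ is the radial derivative, and a prime denotes $d/dr$.

\begin{lemma}\label{lem:radial}
Let $t\in[1/4,1]$ and $E(t)\le1$. Let $\psi$ be a radial function, supported in $\overline{B_t}$, such that $\psi$ and $\zeta:=-r\psi'$ are Lipschitz. Then
\[
\gamma\int\zeta\,G^{p-2}u_r^2+\int\big(\zeta-(N+m)\psi\big)F\le C\big(\|\psi'\|_\infty+\|\zeta'\|_\infty\big)E(t)^{1+\theta}.
\]
\end{lemma}

\begin{proof}
With $X=\psi x$ and $h=\frac1p\zeta+(1-\frac Np)\psi$, identity \eqref{Po} reads
\[
\int\zeta\,G^{p-2}u_r^2+\int(\zeta-N\psi)F=\int h\,G^p.
\]
By \eqref{En}, the right hand side equals $q\int hF-\int u\,G^{p-2}u_rh'$. Since $1-\frac qp=\frac1\gamma$, we have $\gamma(\zeta-N\psi-qh)=\zeta-(N+m)\psi$. We conclude by \eqref{super}.
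\end{proof}

\section{Doubling for solutions of small energy}\label{sec:small}

Condition \eqref{H} is not used in this section.

\begin{lemma}\label{lem:step}
If $1/4\le s<t\le1$ and $E(t)\le1$, then
\[
E(s)\le C_1E(1/4)+\frac{C_1}{t-s}\,E(t)^{1+\theta}.
\]
\end{lemma}

\begin{proof}
Let $\chi(r)$ equal $1$ on $[0,s]$, vanish on $[t,\infty)$, and be affine in between. With $k=2(N+m)$, set
\[
\zeta(r)=\chi(r)\min\{(4r)^2,(4r)^{-k}\},\qquad\psi(r)=\int_r^\infty\frac{\zeta(\rho)}\rho\,d\rho.
\]
Since $\chi$ is non-increasing, $\psi\le\zeta/k$ for $r\ge1/4$. Hence $\zeta-(N+m)\psi\ge\zeta/2\ge c\chi$ for $r\ge1/4$, while $\zeta-(N+m)\psi\ge-C$ for $r<1/4$. Also $|\psi'|+|\zeta'|\le C/(t-s)$. Lemma \ref{lem:radial} gives
\[
\int\chi F\le CE(1/4)+\frac C{t-s}E(t)^{1+\theta}.
\]
The same bound for $\int\chi G^p$ follows from \eqref{En} with $\eta=\chi$ and \eqref{super}.
\end{proof}

\begin{proposition}\label{prop:small}
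There are $\eps_0\in(0,1)$ and $C_0\ge1$ such that, for $1/4\le s<t\le1$,
\[
E(t)\le\eps_0(t-s)^{1/\theta}\quad\Longrightarrow\quad E(s)\le C_0E(1/4).
\]
In particular, with $\eps_1=2^{-1/\theta}\eps_0$,
\begin{equation}\label{doubling}
\cE(x_0,r)\le\eps_1\quad\Longrightarrow\quad E(x_0,r/2)\le C_0E(x_0,r/4).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $C_1\ge1$. Put $C_0=2C_1$ and $a_j=E\big(s+2^{-j}(t-s)\big)$. If $a_j\le C_0E(1/4)$ for some $j$, we are done. Otherwise the first term in Lemma \ref{lem:step} can be absorbed at every step, and
\[
a_{j+1}\le\frac{4C_12^j}{t-s}\,a_j^{1+\theta}.
\]
Choose $\eps_0$ so that $4C_1\eps_0^\theta\le2^{-1/\theta}$. By induction $a_j\le2^{-j/\theta}a_0$, and hence $E(s)=0$. To obtain \eqref{doubling}, rescale and take $s=1/2$, $t=1$.
\end{proof}

\section{A Carleman-type estimate}\label{sec:carl}

Let $c_p:=(1-2/p)^2$, so that \eqref{H} reads $(N+m)c_p<1+\sqrt p$. For $p=2$, the frequency method relies on the sign of a square. The following inequality measures the failure of that sign for $p\ne2$.

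\begin{lemma}\label{lem:alg}
For all real numbers $z$, $\xi$ and $G\ge|\xi|$,
\[
(z-\xi)\big(G^{p-2}\xi-|z|^{p-2}z\big)\le c_p\,G^{p-2}|\xi|\,(G-|\xi|).
\]
\end{lemma}

\begin{proof}
The case $G=0$ is trivial, so by homogeneity and symmetry let $G=1$ and $0\le\xi\le1$. Put $y=|z|^{p-2}z$. The left side is $(z-\xi)(\xi-y)$, which is positive only if $\xi$ lies strictly between $y$ and $z$. This forces $0<z<1$ and $p\ne2$. Exchanging $y$ and $z$ replaces $p$ by $p'=p/(p-1)$ and leaves the left side unchanged. As $c_{p'}=c_p$, we may assume $p>2$.

Then $\xi=z^{1+\alpha}$ and $y=z^{1+\alpha+\alpha'}$, with $\alpha,\alpha'>0$ and $\alpha+\alpha'=p-2$. For $b>0$ and $0<z<1$ we have
\[
z^{1/2}(1-z^b)\le\frac b{1+b}\,(1-z^{1+b}).
\]
Indeed, with $z=\exp(-2t)$, this says that $\sinh(bt)/b\le\sinh((1+b)t)/(1+b)$. Therefore
\[
(z-\xi)(\xi-y)=\xi\cdot z^{1/2}(1-z^\alpha)\cdot z^{1/2}(1-z^{\alpha'})\le\frac\alpha{1+\alpha}\,\frac{\alpha'}{1+\alpha'}\,\xi(1-\xi).
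\]
By the arithmetic-geometric mean inequality and the concavity of $b\mapsto b/(1+b)$, the constant is largest when $\alpha=\alpha'=(p-2)/2$, and then it equals $c_p$.
\end{proof}

\begin{proposition}\label{prop:carl}
Let $a\ge m+1$ satisfy $a\,c_p<1+\sqrt p$. There are $t_0\in(0,1/8]$ and $C_2$, depending also on $a$, with the following property. Let $u$ be a solution near $\overline{B_1}$, and let $K=(1+E(1))^{p/q}$. If $\rho\in[1/4,1/2]$, $0<\tau\le t_0$ and $E(\rho)\le\tau^{a+p}$, then
\[
E(\rho+\tau)\le C_2K\tau^a.
\]
\end{proposition}

\begin{proof}
Let $d=|x|-\rho+\tau$. Let $\chi=\chi(d)$ be the piecewise affine function which equals $1$ on $[\tau,2t_0]$ and vanishes outside $[\tau/2,3t_0]$. Set
\[
w=\chi\,d^{-a},\qquad\nu=\frac x{|x|},\qquad\xi=\nabla u\cdot\nu,\qquad\beta=\frac{a+p-1}p,\qquad z=\frac{\beta u}d,
\]
and consider the finite quantities
\[
I=\int G^pw,\quad I_\nu=\int G^{p-2}\xi^2w,\quad I_F=\int Fw,\quad J=\int G^{p-2}\xi z\,w,\quad H=\int|z|^pw.
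\]
We shall prove that $I+I_F\le CK$. This suffices, since $w\ge(2\tau)^{-a}$ on $B_{\rho+\tau}\setminus B_\rho$ and $E(\rho)\le\tau^a$.

Two kinds of errors appear below. The curvature of the spheres produces a factor $d/|x|$, which is at most $24t_0$ on the support of $w$. The terms containing $\chi'$ are bounded by
\[
C\int|\chi'|\big(d^{1-a}e(u)+d^{-a}|u|G^{p-1}+d^{1-a-p}|u|^p\big).
\]
By \eqref{Lp}, the region $d<\tau$, which lies in $B_\rho$, contributes at most $C\tau^{-a-p}E(\rho)\le C$ to this integral. The region $d>2t_0$ contributes at most $C(t_0)K$. We write $\err$ for any quantity whose absolute value is at most $Ct_0(I+I_F)+C(t_0)K$, where the first constant does not depend on $t_0$.

\emph{Step 1. Three identities.} Take $X=dw\,\nu$ in \eqref{Po}. Since
\[
DX=\big((1-a)w+\chi'd^{1-a}\big)\nu\otimes\nu+\frac{dw}{|x|}(\mathrm{Id}-\nu\otimes\nu)
\]
and $a>1$, we find
\begin{equation}\label{id1}
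I=p\,I_\nu+p\,I_F+\err.
\end{equation}
Taking $\eta=w$ in \eqref{En}, we find
\begin{equation}\label{id2}
I-qI_F=\frac a\beta\,J+\err.
\end{equation}
Finally, the integral of $\dv\big(|u|^p\chi\,d^{1-p-a}\nu\big)$ is zero. As $a+p-1=p\beta$, this gives
\[
\Big|\int|z|^{p-2}z\,(z-\xi)\,w\Big|\le Ct_0H+C(t_0)K.
\]
By Young's inequality the integral on the left is at least $(H-I)/p$. For small $t_0$ we deduce that $H\le2I+C(t_0)K$, and therefore
\begin{equation}\label{id3}
\int|z|^{p-2}z\,(z-\xi)\,w=\err.
\end{equation}

\emph{Step 2. An upper bound for $J$.} By \eqref{id3} and Lemma \ref{lem:alg},
\[
J-I_\nu=\int(z-\xi)\big(G^{p-2}\xi-|z|^{p-2}z\big)w+\err\le c_p\Big(\int G^{p-1}|\xi|\,w-I_\nu\Big)+\err.
\]
Now $G|\xi|\le\frac{\sqrt p}2\big(\xi^2+\frac1pG^2\big)$, so by \eqref{id1}
\[
\int G^{p-1}|\xi|\,w\le\sqrt p\,I_\nu+\frac{\sqrt p}2I_F+\err.
\]
Hence
\begin{equation}\label{J}
J\le\big(1+c_p(\sqrt p-1)\big)I_\nu+\frac{c_p\sqrt p}2\,I_F+\err.
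\end{equation}

\emph{Step 3. Conclusion.} We insert \eqref{id1} and \eqref{J} into \eqref{id2} and multiply by $\beta$. Since $p\beta-a=p-1$, the result is
\[
(\sqrt p-1)\big(1+\sqrt p-a\,c_p\big)\,I_\nu+\Big(\beta(p-q)-\frac{a\,c_p\sqrt p}2\Big)I_F\le\err.
\]
The first coefficient is positive by assumption. So is the second: $a\ge m+1$ means $\beta\ge\gamma$, whence $\beta(p-q)\ge p$, while $a\,c_p<1+\sqrt p<2\sqrt p$. Together with \eqref{id1}, this yields
\[
I+I_F\le Ct_0(I+I_F)+C(t_0)K.
\]
It remains to fix $t_0$ so that $Ct_0\le1/2$.
\end{proof}

\section{Harnack inequality and strong unique continuation}\label{sec:sucp}

\subsection{The Harnack inequality}

\begin{proof}[Proof of Theorem \ref{thm:harnack}]
By scaling, let $B_r(x_0)=B_1$. By \eqref{H} we can fix $a>N+m$ with $a\,c_p<1+\sqrt p$. Let $K$, $t_0$, $C_2$ be as in Proposition \ref{prop:carl}, and put
\[
\tau=\min\Big\{t_0,\ \Big(\frac{\eps_1}{C_2K}\Big)^{\frac1{a-N-m}}\Big\},\qquad\mu=E(1/4),\qquad L_0=\max\Big\{a+p,\ N+\frac1\theta\Big\}.
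\]
Let $c_0>0$ be a small constant. If $\mu>c_0\tau^{L_0}$, then $E(1/2)\le K\le c_0^{-1}K\tau^{-L_0}\mu$. This is the desired estimate, as $\tau^{-1}$ is bounded by a constant times a power of $K$.

Suppose then that $\mu\le c_0\tau^{L_0}$. We claim that, for $\rho\in[1/4,1/2]$,
\begin{equation}\label{induction}
E(\rho)\le C_0\mu\quad\Longrightarrow\quad E(\rho+\tau/16)\le C_0\mu.
\end{equation}
Starting from $\rho=1/4$, finitely many applications of \eqref{induction} give $E(1/2)\le C_0\mu$, and complete the proof.

Assume $E(\rho)\le C_0\mu$. If $c_0C_0\le1$, Proposition \ref{prop:carl} applies and gives
\[
E(\rho+\tau)\le C_2K\tau^a\le\eps_1\tau^{N+m}.
\]
So $\cE(y,\tau)\le\eps_1$ whenever $|y|\le\rho-\tau/4$. For these points, by \eqref{doubling},
\[
E(y,\tau/2)\le C_0E(y,\tau/4)\le C_0E(\rho)\le C_0^2\mu.
\]
The ball $B_{\rho+\tau/8}$ is covered by $C\tau^{-N}$ such balls $B_{\tau/2}(y)$. Thus, if $c_0$ is small,
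\[
E(\rho+\tau/8)\le C\tau^{-N}\mu\le\eps_0(\tau/16)^{1/\theta}.
\]
Proposition \ref{prop:small}, with $t=\rho+\tau/8$ and $s=\rho+\tau/16$, now restores the original constant and proves \eqref{induction}.
\end{proof}

\subsection{The vanishing order}

Condition \eqref{H} is not used in this subsection until the last proof. Let $\psi(x)=\big((1-|x|^2)^+\big)^2$, and define
\begin{align*}
\Phi(x_0,r)&=\frac1{r^{N+m}}\int\psi\Big(\frac{y-x_0}r\Big)F(u(y))\,dy,\\
\Theta(x_0,r)&=\frac4{r^{N+m+2}}\int_{B_r(x_0)}\Big(1-\frac{|y-x_0|^2}{r^2}\Big)G^{p-2}\big((y-x_0)\cdot\nabla u\big)^2\,dy.
\end{align*}
Both are invariant under the scaling of the equation. We have $\Phi\le\cE$, and $\Phi(x_0,r)>0$ if $x_0\notin D(u)$.

\begin{lemma}\label{lem:phi}
There is $\eps_2>0$ such that, if $\cE(x_0,2r)\le\eps_2$, then
\begin{equation}\label{compar}
\cE(x_0,r)\le C\,\Phi(x_0,r),\qquad E(x_0,r)\le C\int_{B_r(x_0)}G^p,
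\end{equation}
and
\begin{equation}\label{ode}
r\,\pa_r\Phi(x_0,r)+\gamma\,\Theta(x_0,r)\le C\,\Phi(x_0,r)^{1+\theta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B_r(x_0)=B_1$. Note that $E(1)\le2^{N+m}\eps_2$. By \eqref{doubling}, $E(1)\le C_0E(1/2)\le C\int\psi\,e(u)$. By \eqref{En} and \eqref{super}, $\big|\int\psi\,(G^p-qF)\big|\le CE(1)^{1+\theta}$. Hence
\[
E(1)\le C\min\Big\{\int\psi F,\ \int\psi\,G^p\Big\}+CE(1)^{1+\theta},
\]
and \eqref{compar} follows if $\eps_2$ is small. For our choice of $\psi$ we have $\zeta=4|x|^2(1-|x|^2)^+$, so the left side of \eqref{ode} is exactly the left side in Lemma \ref{lem:radial}. That lemma and \eqref{compar} give \eqref{ode}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, first part]
Let $x_0\notin D(u)$. We claim that
\begin{equation}\label{logbound}
\limsup_{r\to0^+}|\log r|^{1/\theta}\,\cE(x_0,r)>0.
\end{equation}
This is clear unless $\cE(x_0,2r)\le\eps_2$ for all $r$ below some $r_0$. In that case \eqref{ode} gives $-r\,\pa_r(\Phi^{-\theta})\le C$, so that
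\[
\Phi(x_0,r)^{-\theta}\le\Phi(x_0,r_0)^{-\theta}+C\log(r_0/r)\qquad\text{for }r<r_0.
\]
Since $\Phi\le\cE$, the claim follows.

Let $S(r)=r^{-\gamma}\big(r^{-N}\int_{B_r(x_0)}|u|^p\big)^{1/p}$. By \eqref{cacc}, $\cE(x_0,r/2)\le C(S(r)^p+S(r)^q)$. Thus \eqref{logbound} proves the statement with $\kappa=1/(q\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sucp}]
Let $y\in D(u)$. Applying Theorem \ref{thm:harnack} finitely many times, we see that $u=0$ in $B_{R/2}(y)$ whenever $B_R(y)\Subset\Omega$. So $D(u)$ is relatively closed in $\Omega$, as well as open. Since $\Omega$ is connected and $u\not\equiv0$, it is empty. The first part of Theorem \ref{thm:all} now applies at every point.
\end{proof}

\section{Measure and dimension of the nodal set}\label{sec:nodal}

The term $\Theta$ in \eqref{ode} only sees the radial derivative. After averaging over the center, it controls the full gradient. For a compact set $S$, let
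\[
S_r=\big\{x\in S:\ |S\cap B_{r/4}(x)|\ge2^{-N}|B_{r/4}|\big\}.
\]

\begin{lemma}\label{lem:aver}
There are $\eps_3,c_*>0$ with the following property. Let $S\subset\Omega\setminus D(u)$ be compact, with $|S_r|\ge|S|/2$ and $\cE(x,4r)\le\eps_3$ for all $x\in S$. Then \eqref{compar} holds at radius $r$ at all points of $S$, and
\[
r\,\frac d{dr}\int_S\log\Phi(x,r)\,dx\le-c_*|S|.
\]
\end{lemma}

\begin{proof}
If $\eps_3$ is small, \eqref{doubling} and Lemma \ref{lem:phi} apply at all points of $S$ and all radii used below. Let $x\in S_r$ and $x'\in S\cap B_{r/4}(x)$. By \eqref{doubling}, used three times, and \eqref{compar},
\[
r^{N+m}\Phi(x',r)\le E(x,2r)\le C_0^3E(x,r/4)\le C\int_{B_{r/4}(x)}G^p.
\]
On the other hand,
\[
r^{N+m}\Theta(x',r)\ge\frac3{r^2}\int_{B_{r/4}(x)}G^{p-2}\big((y-x')\cdot\nabla u(y)\big)^2\,dy.
\]
A slab of width $cr$ contains at most half of $S\cap B_{r/4}(x)$, if $c=c(N)$ is small. Hence, for every $y$,
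\[
\int_{S\cap B_{r/4}(x)}\big((y-x')\cdot\nabla u(y)\big)^2dx'\ge c\,r^{N+2}G(y)^2.
\]
These three inequalities give $\int_{S\cap B_{r/4}(x)}\Theta/\Phi\,dx'\ge c\,r^N$. Integrating over $x\in S_r$ and using Fubini's theorem, we obtain $\int_S\Theta/\Phi\ge c|S|$, with $c$ independent of $\eps_3$. By \eqref{ode},
\[
r\,\pa_r\log\Phi\le C\eps_3^\theta-\gamma\,\Theta/\Phi\quad\text{on }S,
\]
and the lemma follows for small $\eps_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}, second part]
Let $x_0$ be a density point of $Z(u)$, and let $v=r^{-\gamma}u(x_0+r\,\cdot)$. The measure of $\{v\ne0\}\cap B_1$ tends to zero with $r$. So the H\"older and Sobolev--Poincar\'e inequalities give $\|v\|_{L^p(B_1)}\le o(1)\|\nabla v\|_{L^p(B_1)}$. By \eqref{cacc},
\[
\cE(x_0,r/2)\le o(1)\big(\cE(x_0,r)+1\big)\quad\text{as }r\to0^+,
\]
and hence $\cE(x_0,r)\to0$.

Suppose that $|Z(u)\setminus D(u)|>0$. By Egorov's theorem along dyadic radii, this set contains a compact set $S$ of positive measure on which $\cE(\cdot,r)\to0$ uniformly. By the density theorem $|S_r|\to|S|$. So Lemma \ref{lem:aver} applies for all $r$ up to some $r_1$, and
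\[
\int_S\log\Phi(x,r)\,dx\ge\int_S\log\Phi(x,r_1)\,dx+c_*|S|\log(r_1/r).
\]
The integral on the right is finite, because $\Phi(\cdot,r_1)$ is continuous and positive on $S$. Thus the left side tends to $+\infty$ as $r\to0^+$, although $\Phi(\cdot,r)\le1$ on $S$ for small $r$. This is a contradiction.
\end{proof}

From now on in this section we assume \eqref{H} and $u\not\equiv0$, so that $D(u)=\emptyset$. For a closed cube $Q$ of side $\ell(Q)$, we denote by $tQ$ the concentric cube of side $t\ell(Q)$, and by $\cC_M(Q)$ the family of its $2^{NM}$ dyadic subcubes of generation $M$. We put
\[
\cE(Q)=\ell(Q)^{-N-m}\int_Qe(u)>0,\qquad U(Q)=\max\{1,\cE(4Q)\}.
\]
Apply Theorem \ref{thm:harnack} along chains of balls of radius $2^{-M}\ell(Q)$ centered in $Q$. This gives, for each $M\ge2$, a constant $L_M$ such that
\begin{equation}\label{chain}
\int_Qe(u)\le\big(2+\cE(2Q)\big)^{L_M}E\big(y,2^{-M}\ell(Q)\big)\qquad\text{whenever }y\in Q,\ 2Q\subset\Omega.
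\end{equation}

\begin{proposition}\label{prop:cubes}
There are constants $\Lambda,\bar M\geq1$ and $\sigma\in(0,1)$ with the following property. Let
\[
\omega(Q)=\max\{\Lambda\log U(Q),\ -\log\cE(Q)\}\ge0.
\]
For every cube with $4Q\subset\Omega$ there is $M\in\{2,\dots,\bar M\}$ such that
\[
2^{-NM}\sum_{\substack{Q'\in\cC_M(Q)\\ Q'\cap Z(u)\ne\emptyset}}\exp\big(\sigma\omega(Q')\big)\le\Big(1-\frac\sigma2\Big)\exp\big(\sigma\omega(Q)\big).
\]
\end{proposition}

\begin{proof}
By scaling, $\ell(Q)=1$. We distinguish three cases. The constants are chosen in the order $M_1,\eps_*,K_*,M_3,\Lambda,\sigma$.

\emph{Case 1: $\cE(2Q)\le\eps_*$.} Let $M=M_1\ge2$, $r_0=1/16$ and $r_1=2^{-M}r_0$. If $\eps_*$ is small in terms of $M_1$, then Lemma \ref{lem:aver} applies to $S=Q$ for all $r\in[r_1,r_0]$, and $\cE(Q')\le1$, $\cE(4Q')\le1$ for all $Q'\in\cC_M(Q)$. In particular $\omega(Q')=-\log\cE(Q')$.

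By \eqref{compar} and \eqref{chain}, $\Phi(y,r_0)\ge c\,\cE(Q)$ for $y\in Q$. By \eqref{chain} for the cube $2Q'$, we have $\Phi(y,r_1)\le C\cE(2Q')\le C\cE(Q')$ for $y\in Q'$. These constants do not depend on $M_1$. Set $X(Q')=\log\big(\cE(Q)/\cE(Q')\big)$. By Lemma \ref{lem:aver}, the mean of $X$ over $\cC_M(Q)$ is at most $C-c_*M_1\log2$. We fix $M_1$ so that this is at most $-1$, and then we fix $\eps_*$. By \eqref{chain}, $|X|\le C(M_1)$. We have obtained
\begin{equation}\label{drift}
\omega(Q')\le\omega(Q)+X(Q'),\qquad|X|\le C,\qquad\text{the mean of $X$ is at most $-1$}.
\end{equation}

In the remaining cases $\cE(2Q)>\eps_*$. For every $M\ge2$ and $Q'\in\cC_M(Q)$ we then have
\begin{equation}\label{children}
\log U(Q')\le\log U(Q)+M(N+m)\log2,\qquad-\log\cE(Q')\le L_M'\big(1+\log U(Q)\big).
\end{equation}
The first inequality holds because $4Q'\subset4Q$. The second follows from \eqref{chain} for the cube $2Q$, with $L'_M$ depending on $M$ and $\eps_*$. Let $n=2^{4N}$ and $b=4(N+m)\log2$, and define $K_*$ by $\log K_*=(n+1)b$.

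\emph{Case 2: $\cE(2Q)>\eps_*$ and $U(Q)\ge K_*\max\{1,\cE(\frac12Q)\}$.} Take $M=4$. A subcube $Q'_*$ touching the center of $Q$ satisfies $4Q_*'\subset\frac12Q$, so that $\log U(Q_*')\le\log U(Q)-nb$. Put $Y(Q_*')=-nb$, and $Y(Q')=b$ for the other $n-1$ subcubes. Then
\[
\log U(Q')\le\log U(Q)+Y(Q')\qquad\text{for all }Q'\in\cC_4(Q),
\]
and the mean of $Y$ is $-b/n$. Since $\log U(Q)\ge(n+1)b\ge1$, the right side is at least $\log U(Q)/(n+1)$. If $\Lambda\ge2(n+1)L_4'$, it follows from \eqref{children} that $\omega(Q')\le\Lambda\big(\log U(Q)+Y(Q')\big)$. If also $\Lambda\ge n$, then \eqref{drift} holds with $X=\Lambda Y$ and a constant depending on $\Lambda$.

\emph{Case 3: $\cE(2Q)>\eps_*$ and $U(Q)<K_*\max\{1,\cE(\frac12Q)\}$.} Here $\cE(\frac12Q)\ge c\,U(Q)$. This is clear if $\cE(\frac12Q)\ge1$; otherwise $U(Q)<K_*$, and it follows from \eqref{chain} for the cube $2Q$. By \eqref{cacc} we deduce that $\max_Q|u|\ge c\,U(Q)^{1/p}$. By \eqref{lip} and a covering, $\max_QG\le C\,U(Q)^{1/p}$. Hence there is $M=M_3$, independent of $\Lambda$, such that one cube of $\cC_M(Q)$ does not meet $Z(u)$. We now fix $\Lambda$ as in Case 2 and with $\Lambda\ge L'_{M_3}$. By \eqref{children}, all the subcubes satisfy $\omega(Q')\le\omega(Q)+C$.

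Finally we choose $\sigma$. In Cases 1 and 2, by \eqref{drift}, the mean of $\exp(\sigma X)$ is at most $1-\sigma+C\sigma^2$. In Case 3 the relevant factor is $(1-2^{-NM_3})\exp(C\sigma)$. Both are at most $1-\sigma/2$ for small $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dim}]
Choose $\delta>0$ with $2^{\delta\bar M}(1-\sigma/2)\le1$. By Proposition \ref{prop:cubes}, for every cube with $4Q\subset\Omega$ the set $Z(u)\cap Q$ is covered by subcubes $Q'$ of side at most $\ell(Q)/4$ such that
\[
\sum\ell(Q')^{N-\delta}\exp\big(\sigma\omega(Q')\big)\le\ell(Q)^{N-\delta}\exp\big(\sigma\omega(Q)\big).
\]
Iterating, and recalling that $\omega\ge0$, we find $\mathcal H^{N-\delta}(Z(u)\cap Q)<\infty$.

For the last statement we use the theorem of Cianchi and Maz'ya \cite{CM}: if $\Delta_pu\in L^2_{\rm loc}$, then $G^{p-2}\nabla u\in W^{1,2}_{\rm loc}$. The derivatives of this field vanish a.e.\ on its zero set, so $f(u)=0$ a.e.\ in $\{\nabla u=0\}$. Hence this set is contained in $Z(u)$ up to a null set.
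\end{proof}

\section{Solutions with maximal vanishing order}\label{sec:sharp}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\lambda=\lambda_\pm$, and let $W$ be the part of $B_1$ where the polar angle of $(x_1,x_2)$ lies in $(0,\pi/k)$. The problem
\[
-\Delta_pv=\lambda v^{q-1},\qquad v>0\ \text{ in }W,\qquad v\in W_0^{1,p}(W),
\]
has a solution. For $q=1$ it is a multiple of the torsion function. For $q>1$ it is a minimizer of $\int_W\big(\frac1p|\nabla v|^p-\frac\lambda q(v^+)^q\big)$, which is non-trivial because $q<p$. In both cases positivity follows from the strong maximum principle \cite{Va}.

Let $\Gamma$ be the dihedral group generated by the reflections in the two flat faces of $W$. Extend $v$ to a function $u=u_k\in W^{1,p}(B_1)$ by the rule $u(gx)=(\det g)\,u(x)$ for $g\in\Gamma$. If $\phi\in C_c^\infty(B_1)$, then $\bar\phi=\sum_{g\in\Gamma}(\det g)\,\phi\circ g$ vanishes on $\pa W$, and
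\[
\int_{B_1}\big(G^{p-2}\nabla u\cdot\nabla\phi-f(u)\phi\big)=\int_W\big(G^{p-2}\nabla u\cdot\nabla\bar\phi-f(u)\bar\phi\big)=0.
\]
So $u$ is a solution, and its nodal set is as stated. In particular $D(u)=\emptyset$, and $\cV(u,0)\le\gamma$ by Theorem \ref{thm:all}.

On every circle about the axis $\{x_1=x_2=0\}$, the function $u$ has $2k$ equally spaced zeros. Therefore
\[
\|u\|_{L^p(B_r)}\le\frac{\pi r}k\,\|\nabla u\|_{L^p(B_r)}\qquad\text{for }r<1.
\]
By \eqref{cacc}, if $k$ is large,
\[
\cE(0,r/2)\le C\big(k^{-p}\cE(0,r)+k^{-q}\cE(0,r)^{q/p}\big)\le\tfrac12\big(\cE(0,r)+1\big).
\]
Hence $\cE(0,r)$ stays bounded as $r\to0^+$, and the Poincar\'e inequality above gives $\cV(u,0)\ge\gamma$.
\end{proof}

\end{document}
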